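\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Statement}
\newtheorem*{cor}{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{Periodic CIT-groups with nilpotent $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\it Let $G$ be a periodic group with no elements of order $2p$, $p$ an odd prime. We extend Suzuki's classification of such finite groups to all $G$ whose $2$-subgroups are nilpotent: unless a Sylow $2$-subgroup is normal or quasicyclic, $G$ is locally finite and belongs to an explicit list. The infinite simple groups in the list are $L_2(K)$ and $Sz(K)$, where $K$ is a locally finite field of characteristic $2$.}\medskip

\noindent{\bf Keywords:} periodic group, locally finite group, spectrum, centralizer of an involution, Suzuki group.

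\section{Introduction}

The {\it spectrum} $\omega(G)$ of a periodic group $G$ consists of the orders of its elements. A group is {\it recognizable} in a class if, up to isomorphism, no other member of the class has its spectrum. In the class of finite groups the recognition problem is now solved for all simple groups \cite{survey,gsv}. In the class of periodic groups one must also decide whether the spectrum forces local finiteness, and this has been done for one group or one series at a time: for $L_2(2^m)$ \cite{zhma}, $L_2(7)$ \cite{lyku}, $M_{10}$ \cite{jlm}, $L_3(4)$ \cite{l34} and $A_7$ \cite{a7}. Burnside groups of large even exponent give negative answers for some other simple groups \cite{mos}.

Apart from $A_7$, the groups just listed have no elements of order $2p$ with $p$ an odd prime. A periodic group with this property is called a {\it CIT-group}; equivalently, the centralizers of its involutions are $2$-groups. Finite CIT-groups were classified by Suzuki \cite{suz61,suz62}. We carry his classification over to periodic groups, with no bound on the exponent and no assumption on subgroups without involutions.

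\begin{theorem}\label{t:main}
Let $G$ be a periodic CIT-group all of whose $2$-subgroups are nilpotent. Then one of the following holds.
\begin{enumerate}
\item[{\rm (1)}] $G$ has a normal Sylow $2$-subgroup.
\item[{\rm (2)}] The Sylow $2$-subgroups of $G$ are quasicyclic.
\item[{\rm (3)}] $G/O_2(G)$ is a simple group $L_2(K)$ or $Sz(K)$ over a locally finite field $K$ of characteristic $2$, or a Frobenius group with abelian kernel whose complement is a finite cyclic or generalized quaternion $2$-group.
\item[{\rm (4)}] $G$ is isomorphic to $A_6$, $M_{10}$, $L_3(4)$, or $L_2(p)$ with $p\geq7$ a Fermat or Mersenne prime.
\end{enumerate}
In cases {\rm (3)} and {\rm (4)} the group $G$ is locally finite.
\end{theorem}

In particular, if such a group is infinite, simple and has a four-subgroup, then it is $L_2(K)$ or $Sz(K)$. If it has finite exponent and is generated by involutions, then it is locally finite.

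A $2$-subgroup $U\neq1$ is {\it strongly isolated} if it contains the centralizer of each of its involutions. The main step towards Theorem \ref{t:main} needs no nilpotency assumption.

\begin{theorem}\label{t:iso}
Let $U$ be a locally finite strongly isolated $2$-subgroup of a periodic group $G$. If $U$ contains a four-subgroup and is not normal, then $G\simeq L_2(K)$ or $G\simeq Sz(K)$ for a locally finite field $K$ of characteristic $2$.
\end{theorem}

\begin{cor}
Let $L\not\simeq A_6$ be a finite nonabelian simple CIT-group, and let $G$ be a periodic group with nilpotent $2$-subgroups such that $\omega(G)=\omega(L)$. Then either $G\simeq L$, or $L$ is a Suzuki group and $G$ has a normal Sylow $2$-subgroup.
\end{cor}

The closest earlier results are the following. Mazurov \cite{maz} and Suchkov \cite{such} treated periodic groups with abelian centralizers of involutions. Sozutov and Suchkov \cite{ss} treated strongly isolated $2$-subgroups of exponent at most $4$, answering Shunkov's question \cite[10.76]{kour}, and Sozutov \cite{soz} studied locally finite isolated subgroups in general. Problem 15.82 of \cite{kour} asks whether a periodic group with a non-normal strongly isolated $2$-subgroup $U$ is locally finite. Theorem \ref{t:iso} answers it for every locally finite $U$ with more than one involution. CIT-groups of finite Morley rank are studied in \cite{bdn}.

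Theorem \ref{t:main} does not decide local finiteness in its first two cases. Case (1) is a question about periodic Frobenius complements, and case (2) leads to Mazurov's problem \cite[15.54]{kour}. Also, the results of \cite{lyku,jlm,l34} assume nothing about $2$-subgroups, so the Corollary does not contain them. Two questions seem natural.

\medskip
{\bf Problem 1.} Does Theorem \ref{t:main} remain true if the $2$-subgroups are assumed to be locally finite of finite exponent instead of nilpotent?

\medskip
{\bf Problem 2.} Can a periodic group with a normal Sylow $2$-subgroup have the spectrum of a finite simple Suzuki group?

\section{Notation, quoted results and strategy}

All groups are periodic unless they are given by presentations. We write $X^\#=X\setminus\{1\}$ and denote the upper central series by $Z_i(X)$. An element is {\it odd} if it has odd order. A {\it Sylow $2$-subgroup} is a maximal $2$-subgroup, and a group with a normal one is {\it $2$-closed}. If two involutions have odd product, then some involution of the group they generate interchanges them. Otherwise some involution commutes with both.

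We use the following results.

\begin{enumerate}
\item[(R1)] (Schmidt) An extension of a locally finite group by a locally finite group is locally finite.
\item[(R2)] (Shunkov \cite{shu}) A periodic group in which some involution has finite centralizer is locally finite.
\item[(R3)] (Higman \cite{hig57}) The class of a finite nilpotent group with a fixed-point-free automorphism of prime order $p$ is bounded in terms of $p$.
\item[(R4)] (Burnside; Brauer and Suzuki \cite{bs}) If a finite group $F$ has a cyclic or generalized quaternion Sylow $2$-subgroup with involution $t$, then $F=O(F)C_F(t)$.
\item[(R5)] (Suzuki \cite{suz61,suz62}) A finite CIT-group $F$ with a four-subgroup and with $O_2(F)=1$ is a simple group $L_2(2^m)$ or $Sz(2^m)$, or one of the groups in case (4) of Theorem \ref{t:main}. A Sylow $2$-subgroup of each group in case (4) has a noncentral involution. The order of $Sz(q)$ is prime to $3$, its Sylow $2$-subgroups have order $q^2$, and its other Sylow subgroups are cyclic.
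\item[(R6)] (see \cite{thomas}) The union of an ascending chain of finite simple groups $L_2(2^m)$, respectively $Sz(2^m)$, is $L_2(K)$, respectively $Sz(K)$, for a locally finite field $K$ of characteristic $2$.
\end{enumerate}

We also need two plane crystallographic groups:
\begin{align}
\langle a,b,c\mid a^2,b^2,c^2,(ab)^3,(bc)^3,(ca)^3\rangle&=\mathbb Z^2\rtimes\langle a,b\rangle,\label{e:333}\\
\langle u,w\mid u^4,w^2,(uw)^4\rangle&=\mathbb Z^2\rtimes\langle u\rangle.\label{e:244}
\end{align}

\begin{lemma}\label{l:fpf}
Let $x$ be a fixed-point-free automorphism of finite order of a locally finite group $Q$. Then $v\mapsto v^{-1}v^x$ is a bijection on every $x$-invariant subgroup of $Q$. Hence $x$ is fixed-point-free on all invariant sections, and $xQ=x^Q$.
\end{lemma}

\begin{proof}
The map is injective, and every invariant subgroup is a union of finite invariant subgroups. The other assertions follow.
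\end{proof}

\begin{lemma}\label{l:inv}
In a CIT-group, an involution $t$ inverts every subgroup $A$ without involutions that it normalizes. So $A$ is abelian and, if $A\ne1$, no four-group normalizes it. If $t$ inverts an odd element $x\neq1$, then $C(x)$ is abelian and is the centralizer of each of its nontrivial elements.
\end{lemma}

\begin{proof}
For $a\in A$ the order of $at$ is even, hence a power of $2$. As $(at)^2\in A$, we get $(at)^2=1$. For the last assertion apply this to $C(x)$, and then to $C(y)$ with $y\in C(x)^\#$.
\end{proof}

\begin{lemma}\label{l:emb}
Let $X_0$ be a subgroup of a CIT-group $X$ containing the centralizer of each of its involutions. Suppose that $O_2(X_0)\neq1$ and that some involution lies outside $X_0$. Then no involution of $X_0$ inverts a nontrivial odd element of $X_0$.
\end{lemma}

\begin{proof}
Let $I$ be the set of involutions of $X_0$. No involution commutes both with a member of $I$ and with an involution outside $X_0$. So two such involutions have odd product, and all involutions of $X$ are conjugate.

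Take $u\in I\cap O_2(X_0)$ and any $s=u^g\in I$. For $v\in I$ the group $\langle s,v^g\rangle$ is a $2$-group, whence $v^g\in I$. Since $g$ has finite order, $I^g=I$. Thus $s$ generates a $2$-group with every member of $I$.
\end{proof}

In Section 3 we extend Higman's bound on the exponent of Suzuki $2$-groups to infinite fields. Section 4 proves Theorem \ref{t:iso}. There the character theory of the finite case is replaced by a count of elements of trace zero in finite subfields and by the groups \eqref{e:333} and \eqref{e:244}. In Section 5 we show that two $2$-local subgroups with quotients as in case (3) and with a common Sylow $2$-subgroup force $G$ to be finite. Section 6 finds such $2$-local subgroups among the normalizers of Sylow intersections. No computer calculations are used.

\section{On $2$-groups with one orbit of involutions}

In this section $K$ is a locally finite field of characteristic $2$ with $|K|\geq4$. The group $H=K^*$ acts on a nilpotent $2$-group $U$, and its nontrivial elements are fixed-point-free. The elements of order at most $2$ form a central subgroup $Z$ of $U$, which is $H$-isomorphic to $K$. We prove

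\begin{prop}\label{s:hig}
If $U$ is nonabelian, then $U/Z$ is elementary abelian.
\end{prop}

For finite $U$ this is due to Higman \cite{hig63}, and we follow him in working with a maximal abelian normal $H$-subgroup.

\begin{lemma}\label{l:hua}
If $\beta:K\times K\to K$ is biadditive, $\beta(x,x)=0$, and $\beta(\lambda x,\lambda y)=\lambda\beta(x,y)$ for all $\lambda,x,y$, then $\beta=0$.
\end{lemma}

\begin{proof}
The map $\ell(y)=\beta(1,y)$ is additive, $\ell(1)=0$, and $\ell(1/y)=\ell(y)/y$ because $\beta$ is symmetric. Applying $\ell$ to $1/(y^2+y)=1/y+1/(y+1)$ gives $\ell(y^2)=0$ for $y\ne0,1$. Since $K$ is perfect, $\ell=0$.
\end{proof}

Suppose that $U$ is a counterexample to Statement \ref{s:hig}. Let $A$ be maximal among the abelian normal $H$-invariant subgroups of $U$. Then $Z\leq Z(U)\leq A<U$. We write $A$ additively.

\begin{lemma}\label{l:A}
$A$ has finite exponent $2^e\geq4$, and multiplication by a power of $2$ maps each factor $2^iA/2^{i+1}A$ with $0\le i<e$ isomorphically onto $Z$.
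\end{lemma}

\begin{proof}
Suppose $A=Z$. If $U$ has class $c\geq3$, then $\gamma_{c-1}(U)Z$ is abelian and noncentral, contrary to maximality. So $U'\leq Z(U)=Z$, squares are central, and $U$ is not a counterexample. Hence $A\neq Z$.

Multiplication by $2^i$ embeds $\Omega_{i+1}(A)/\Omega_i(A)$ in the simple $H$-module $Z$. By induction, $2\Omega_{i+1}(A)=\Omega_i(A)$ whenever this factor is nonzero. The lemma follows unless $A$ is divisible.

Let $A$ be divisible and let $u\in U$ have order $n$. If $u$ does not centralize $A$, then the last nonzero term $A(u-1)^j$ has $j\ge1$, is divisible, and is annihilated by $n$. This is absurd, so $A$ is central. Choose $u\notin A$ with $u^2\in A$. Then the coset $uA$ contains an involution, a contradiction.
\end{proof}

We identify all these factors with $K$; they are centralized by $U$. For $u\in U$ the map $a\mapsto a^u-a$ induces an additive map $\varphi_u:A/2A\to2A/4A$. Thus $u\mapsto\varphi_u$ is a homomorphism from $U$ to the additive group $\End_{\mathbb F_2}(K)$. It is $H$-equivariant, where $\lambda$ acts by $\varphi\mapsto\lambda\varphi\lambda^{-1}$.

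If $u^2,v^2,[u,v]\in A$, let $\sigma(u)$ and $\kappa(u,v)$ be the images of $u^2$ and $[u,v]$ in $A/2A=K$. They depend only on $uA$ and $vA$, and $\sigma(uv)=\sigma(u)+\sigma(v)+\kappa(u,v)$. Reading the identity $[u^2,v]=[u,v]^u[u,v]$ modulo $4A$, we obtain
\begin{equation}\label{e:key}
\varphi_v(\sigma(u))=\kappa(u,v)+\varphi_u(\kappa(u,v)).
\end{equation}

\begin{lemma}\label{l:e2}
The kernel of $u\mapsto\varphi_u$ is $A$, and $e=2$.
\end{lemma}

\begin{proof}
If the kernel is larger, then it contains a normal $H$-subgroup $P>A$ of $U$ with $P/A$ elementary abelian. By \eqref{e:key}, $\kappa$ vanishes on $P$, so $\sigma:P/A\to K$ is an $H$-homomorphism. For $u\in P$ the map $a\mapsto a+a^u$ takes $A$ onto $2A$ modulo $4A$, and hence onto $2A$. So if $\sigma(u)=0$, then $(ua)^2=1$ for some $a\in A$, and $u\in A$. Therefore $\sigma$ identifies $P/A$ with $K$.

If $[A,P]\neq0$, take the largest $i$ with $[A,P]\leq2^iA$. Commutation gives a nonzero biadditive $H$-map $P/A\times A/2A\to2^iA/2^{i+1}A$. It vanishes on the diagonal, since $u$ commutes with $u^2$. This contradicts Lemma \ref{l:hua}. So $A\leq Z(P)$, and commutation maps $P/A\times P/A$ to $Z$. By Lemma \ref{l:hua} again $P$ is abelian, contrary to the choice of $A$.

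Thus $U/A\simeq M=\{\varphi_u\mid u\in U\}\neq0$. In particular $u^2$ centralizes $A$, that is, $(u-1)^2+2(u-1)=0$ on $A$. Suppose $e\geq3$. Reducing modulo $8A$ we get $\varphi_u^2=\varphi_u$. So $M$ is an additive group of idempotents, and they commute. Take $0\neq\varphi\in M$. It is not the identity, since $H$ moves it by Lemma \ref{l:fpf}. Choose $x,y\in K^*$ with $\varphi(x)=x$ and $\varphi(y)=0$.

Put $I(z)=\{\psi\in M\mid\psi(z)=0\}$. As $y=(1+\varphi)(x+y)$, we have $I(x+y)\subseteq I(y)$, and $\varphi$ shows that the inclusion is proper. But the element $y/(x+y)$ of $H$ has finite order and maps $I(x+y)$ onto $I(y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Statement \ref{s:hig}]
Since $2A=Z$, it suffices to show that $\sigma=0$. We regard $\sigma$ and $\kappa$ as functions on $M$.

{\bf (1)} Fix a subfield $F$ of order $q=2^m\geq4$. As $F\otimes_{\mathbb F_2}F\simeq F^m$, we have $\End_{\mathbb F_2}(K)=\bigoplus_{d=0}^{m-1}E_d$, where $E_d$ consists of the maps with $\varphi(\lambda x)=\lambda^{2^d}\varphi(x)$ for all $\lambda\in F$. An element $\lambda\in F^*$ acts on $E_d$ as the scalar $\lambda^{1-2^d}$.

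The number $2^d-1$ has $d$ binary digits equal to $1$, and doubling modulo $q-1$ preserves this count. So different $E_d$ have no common simple $\mathbb F_2F^*$-constituent, and $M=\bigoplus M_d$ with $M_d=M\cap E_d$. If $M_d\neq0$, then $\lambda\mapsto\lambda^{1-2^d}$ is injective by Lemma \ref{l:fpf}. Hence $d\neq0$ and $M_d$ is an $F$-space.

{\bf (2)} {\it If $\varphi\in M_d$ and $\mu\in F$, then $\sigma(\mu\varphi)=\mu^2\sigma(\varphi)$.}

For $\mu=\lambda^{1-2^d}$ we have $\sigma(\mu\varphi)=\lambda\sigma(\varphi)$. So the values of $\sigma$ and $\kappa$ on $F\varphi$ lie in $F\sigma(\varphi)$. This set is annihilated by $\varphi$, by \eqref{e:key} with $u=v$. Now \eqref{e:key} shows that $\kappa=0$ on $F\varphi$, so $\sigma$ is additive there. If $\sigma(\varphi)\neq0$, it follows that $\lambda\mapsto\lambda^{q-2^d}$ is an automorphism of $F$. Then $d=m-1$ and $\lambda=\mu^2$.

{\bf (3)} {\it If $\varphi\in M_d$ and $\psi\in M_c$, then $\kappa(\varphi,\psi)=\psi(\sigma(\varphi))$.}

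By biadditivity, $\kappa(\mu\varphi,\nu\psi)=\sum b_{ij}\mu^{2^i}\nu^{2^j}$ for $\mu,\nu\in F$, where $b_{ij}\in K$ and the indices are taken modulo $m$. By step (2), equation \eqref{e:key} becomes
$$\sum b_{ij}\mu^{2^i}\nu^{2^j}+\sum\varphi(b_{ij})\mu^{1+2^{i+d}}\nu^{2^{j+d}}=\psi(\sigma(\varphi))\,\mu^{2^{c+1}}\nu .$$
We compare coefficients. For $0\leq s<m$ the number $1+2^s$ is less than $q$, and it is a power of $2$ only if $s=0$. So $b_{ij}\neq0$ implies $i=1$ or $(i,j)=(c+1,0)$. By symmetry it also implies $j=1$ or $(i,j)=(0,d+1)$. Therefore $(i,j)=(1,1)$, or $(i,j)=(0,0)$ and $c=d=m-1$.

The coefficient of $\mu^2\nu^2$ now gives $b_{11}=\varphi(b_{-d,1-d})=0$. If $c=d=m-1$, the coefficient of $\mu\nu$ gives the assertion. Otherwise $\kappa(\varphi,\psi)=0$, and $\psi(\sigma(\varphi))=0$ by \eqref{e:key}.

{\bf (4)} The common kernel of the elements of $M$ is a proper $H$-submodule of $K$, so it is zero. By step (3), $\psi\circ\sigma$ is additive on $M_d$ for every $\psi\in M$. Hence $\kappa=0$ on $M_d\times M_d$. We saw in step (3) that $\kappa=0$ on $M_d\times M_c$ for $c\neq d$. Thus $\kappa=0$, and by \eqref{e:key} all values of $\sigma$ lie in the common kernel.
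\end{proof}

\section{Strongly isolated $2$-subgroups}

Here we prove Theorem \ref{t:iso}. Let $U$ be a non-normal locally finite strongly isolated $2$-subgroup of $G$. The group $G$ acts on the set $\Omega$ of conjugates of $U$, whose members we call {\it points}.

\begin{lemma}\label{l:ti}
The conjugates of $U$ are the Sylow $2$-subgroups of $G$, and distinct ones intersect trivially. Each nontrivial $2$-element fixes exactly one point. Involutions fixing different points have odd product, all involutions are conjugate, and $G$ is a CIT-group.
\end{lemma}

\begin{proof}
Suppose that $U\cap U^g$ contains an involution $u$, and let $x\in U^g$. A central involution of the finite group $\langle u,x\rangle$ lies in $U$, hence so does $x$. By symmetry $U=U^g$.

In particular there are involutions outside $U$. As in Lemma \ref{l:emb}, each of them has odd product with each involution of $U$. So all involutions are conjugate, and their centralizers are $2$-groups. If a $2$-subgroup meets $U$ nontrivially, then all its involutions, and hence all its elements, lie in $U$. The remaining assertions follow.
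\end{proof}

Until Theorem \ref{t:iso} is proved, $U$ contains a four-subgroup. Denote the point $U$ by $\infty$ and choose another point $0$. Any two points are interchanged by an involution; let $k$ interchange $\infty$ and $0$. Put $H=G_\infty\cap G_0$. The next lemma is a known reduction, compare \cite{suz61,ss,soz}; we include its proof.

\begin{lemma}\label{l:zas}
The subgroup $H$ is abelian and inverted by $k$. It can be identified with $K^*$ for a field $K$ in such a way that $U$ and $H$ satisfy the assumptions of Section $3$. Moreover, $G_\infty=UH$, the elements of $H^\#$ fix only $\infty$ and $0$, and $U$ is regular on $\Omega\setminus\{\infty\}$.
\end{lemma}

\begin{proof}
There are no involutions in $H$, so $k$ inverts $H$ by Lemma \ref{l:inv}. Let $z,z'\in U$ be involutions, and let the involution $k'$ interchange $z$ and $z'^k$. Then $k'k\in H$ takes $z$ to $z'$. So $H$ is regular on the involutions of $U$, $H\neq1$, and $G_\infty=UH$.

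By (R3), $U$ is nilpotent. Hence its involutions are central and form, with $1$, a subgroup $Z$. The subring $K$ of $\End(Z)$ generated by $H$ is commutative and irreducible. So it is a field, $Z\simeq K$ and $H=K^*$. The field is locally finite because $H$ is periodic.

Let $h\in H^\#$ and $A=C_G(h)$; then $k$ inverts $A$. If $h$ fixes $\gamma\neq\infty$, then an involution interchanging $\infty$ and $\gamma$ inverts $h$. It therefore lies in $kA$, and $\gamma\in0^A$. If $A$ moved $\infty$, this would give $\infty\in0^A$. Then an involution of $kA$ would fix $\infty$, so it would lie in $U$ and invert $h\in N_G(U)$, which is impossible. Thus $A$ fixes $\infty$, and likewise $0$, and $h$ has no other fixed points.

Finally, let $\gamma\neq\infty$. As above $G_\infty=U(G_\infty\cap G_\gamma)$, so some element of $hU=h^U$ fixes $\gamma$. Hence $\gamma\in0^U$.
\end{proof}

We write $[a]$ for the element of $H$ corresponding to $a\in K^*$, and $u_a=u^{[a]}$ for $u\in U$. Note that $k^{[a]}=k[a^2]$. By Lemma \ref{l:zas}, every involution outside $U$ is $U$-conjugate to exactly one element interchanging $\infty$ and $0$, that is, to exactly one $k[a]$.

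Let $z\in Z^\#$ and $z^k=(k[c])^v$ with $v\in U$. Then $z_a^k=(k[ca^{-2}])^{v_{1/a}}$. Taking $a^2=c$ we find $t\in Z^\#$ and $r\in U^\#$ satisfying Suzuki's structure equation $t^k=k^r$ (see \cite{suz62}). Conjugation by $[a]$ gives
\begin{equation}\label{e:str}
t^{k[a]}=(k[a^2])^{r_a}.
\end{equation}
We put $t_0=1$, so that $t_at_b=t_{a+b}$.

Every ordered pair of involutions fixing different points is conjugate to $(t,k[a])$ for a unique $a\in K^*$, which we call its {\it type}. For a subfield $\mathbb F_q\subseteq K$ with $q=2^m\geq4$ put
$$H(q)=\{[a]\mid a\in\mathbb F_q^*\},\qquad U(q)=\langle r_a\mid a\in\mathbb F_q^*\rangle,\qquad \rho(a)=r_{a^{q/2}}\cdots r_{a^2}r_a,$$
where the product has $m$ factors. Let $\Tr$ be the trace from $\mathbb F_q$ to $\mathbb F_2$.

\begin{lemma}\label{l:trace}
There are an integer $n$ prime to $q-1$ and an isomorphism $U(q)/\Phi(U(q))\to\mathbb F_q$ taking $r_a$ to $a^n$ for all $a\in\mathbb F_q^*$. For such $a$ we have $\rho(a)=1$ if and only if $\Tr(a^n)=0$.
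\end{lemma}

\begin{proof}
Put $x(a)=tk[a]$. By \eqref{e:str}, $x(a)^2=x(a^2)^{r_a}$, and so $x(a)^q=x(a^q)^{\rho(a)}$ for all $a\in K^*$. If $x(a)^q=x(a)$, then $k[a]=(k[a^q])^{\rho(a)}$, whence $a\in\mathbb F_q$ and $\rho(a)=1$.

This applies to the type of each pair $(k,kh)$ with $h\in H(q)^\#$. If $(k,kh)$ and $(k,kh')$ have the same type, then $h'=h^g$ for some $g$. This $g$ preserves $\{\infty,0\}$, so $h'=h^{\pm1}$. Therefore $\rho(a)=1$ for at least $q/2-1$ elements $a\in\mathbb F_q^*$.

The nonzero $\mathbb F_2H(q)$-module $U(q)/\Phi(U(q))$ is generated by the image of $r$. So it is a direct sum of pairwise nonisomorphic simple modules, and these are faithful by Lemma \ref{l:fpf}. Each summand can be identified with $\mathbb F_q$ so that $r_a$ has component $a^n$, for some $n$ prime to $q-1$. The component of $\rho(a)$ is then $\Tr(a^n)$, which vanishes for exactly $q/2-1$ values of $a$.

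It follows that $\Tr(a^n)=0$ if and only if $\rho(a)=1$. Thus all summands give the same function $\Tr(a^n)=\sum_ia^{n2^i}$. By linear independence of characters they are isomorphic, so there is only one.
\end{proof}

\begin{lemma}\label{l:r}
Either $r=t$, or $r^2=t$ and $U/Z$ is elementary abelian.
\end{lemma}

\begin{proof}
Both $r$ and $t$ normalize $\langle x(1)\rangle$, so $t$ is the involution of $\langle r\rangle$ by Lemma \ref{l:inv}. In view of Statement \ref{s:hig}, it remains to exclude the case where $U$ is abelian and $r^2\neq1$.

In that case identify the cyclic module $U(q)$ with a quotient ring $\Lambda$ of $\mathbb ZH(q)$, so that $r$ becomes $1$. Then $2\neq0$ in $\Lambda$, and $\Lambda$ is local with residue field $\Lambda/2\Lambda=\mathbb F_q$. If $\xi$ is the image of $[a]$, then $\rho(a)$ becomes $T=\sum_{i<m}\xi^{2^i}$, and
$$T^2=T+2E(\xi),\qquad\text{where}\quad E(\xi)=\sum_{0\le i<j<m}\xi^{2^i+2^j}.$$
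If $T=0$, then $E(\xi)$ is not a unit. By Lemma \ref{l:trace}, $E$ vanishes on the hyperplane $\ker\Tr$ of $\mathbb F_q$. Since $E(x+y)+E(x)+E(y)=\Tr(x)\Tr(y)+\Tr(xy)$, this hyperplane is totally isotropic for the nondegenerate form $\Tr(xy)$. So $m=2$. But then $\Tr(1)=0$ and $E(1)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:Gq}
The group $G(q)=\langle U(q),H(q),k\rangle$ preserves the set $\Omega(q)=\{\infty\}\cup0^{U(q)}$. It is isomorphic to $L_2(q)$ if $r=t$, and to $Sz(q)$ if $r^2=t$.
\end{lemma}

\begin{proof}
Define $f:U^\#\to U^\#$ by $0^{uk}=0^{f(u)}$. Then $f(f(u))=u$ and $f(u_a)=f(u)_{1/a}$. Applying $t^k=k^r$ to $\infty$ gives $f(t)=r$. We claim that $f$ preserves $U(q)^\#$. If $r=t$, then $U(q)=\{t_a\mid a\in\mathbb F_q\}$, and this is clear.

Let $r^2=t$. By Lemmas \ref{l:trace} and \ref{l:r}, every element of $U(q)$ outside $\Phi(U(q))$ has the form $r_az$ with $z\in\Phi(U(q))\leq Z$, and its square is $t_a$. Hence $\Phi(U(q))=\{t_a\mid a\in\mathbb F_q\}$ and $|U(q)|=q^2$. So it suffices to prove that $v(a)=f(rt_a)$ lies in $U(q)$ for $a\in\mathbb F_q$.

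For $a\neq0$, equation \eqref{e:str} gives $kt_ak=r_{1/a}^{-1}\,k[a^{-2}]\,r_{1/a}$. Apply both sides to the point $0^t$. Since $tr_{1/a}^{-1}=(rt_{a+1})_{1/a}$, we obtain
$$v(a)_a=v(a+1)\,r .$$
Thus $v(0)=t$ and $v(1)=tr$. For $a\neq0,1$ we use the relation twice and get $v(a)^{-1}v(a)_{a(a+1)}=r\,r_{a+1}$. The right side is not $1$, as $r^{-1}$ and $r_{a+1}$ have different squares. So $a(a+1)\neq1$, and $v(a)\in U(q)$ by Lemma \ref{l:fpf}. The claim is proved.

Consequently $G(q)$ preserves $\Omega(q)$. Only the identity fixes three points, so $G(q)$ is finite. It fixes no point, so $O_2(G(q))=1$. Its Sylow $2$-subgroup $G(q)\cap U=U(q)$ contains a four-group and has only central involutions. Now (R5) applies.
\end{proof}

Let $U_*$ be the union of all $U(q)$. It contains $Z$ and is $H$-invariant.

\begin{lemma}\label{l:L2}
If $r=t$, then $U=U_*=Z$.
\end{lemma}

\begin{proof}
Call two involutions {\it adjacent} if they form a pair of type $1$. This relation is symmetric. The product of adjacent involutions has order $3$, since $x(1)^2=x(1)^t=x(1)^{-1}$. The pair $(t_a,t_b^k)$ is conjugate to $(t,t_{ab}^k)$, which has type $(ab)^{-2}$ by \eqref{e:str}. So for each involution $y$ and each point moved by $y$, exactly one involution fixing that point is adjacent to $y$.

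A {\it triangle} on three distinct points consists of three pairwise adjacent involutions, its {\it vertices}, which fix these points. Let $u(\alpha;\beta,\gamma)$ be the unique $2$-element that fixes $\alpha$ and takes $\beta$ to $\gamma$.

{\bf (1)} {\it There is a unique triangle on $\alpha,\beta,\gamma$, and its vertex at $\alpha$ is the involution of $\langle u(\alpha;\beta,\gamma)\rangle$.}

We may take the points $\infty,0,0^u$ with $u\in U^\#$. A triangle must have the form $z=t_{1/a}$, $y=t_a^k$, $y^u$, and the only condition is that $y$ and $y^u$ be adjacent. Write $kuk=g[c]kg'$ with $g,g'\in U$. The pair $(y,y^u)$ is conjugate to $(t_a,t_a^{kuk})$ and hence to $(t_a,t_{ac}^k)$. So the condition is $a^2c=1$, which has one solution.

By \eqref{e:333}, $D=\langle z,y,y^u\rangle$ has an abelian normal subgroup $L$ with $D=L\langle z,y\rangle$. As $z$ and $y$ fix different points, $O_2(L)=1$. So $z$ and $y$ invert $L$, and $L\langle zy\rangle$ is an abelian subgroup of index $2$ without involutions. It contains $zy^u=(zy)^u$. By Lemma \ref{l:inv}, $u$ normalizes $C_G(zy)$, and the involution of $\langle u\rangle$ is $z$.

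{\bf (2)} Call $\alpha,\beta,\gamma$ {\it collinear} if $u(\alpha;\beta,\gamma)$ is an involution. This does not depend on the order of the points, because $t_a^k$ fixes $0$ and takes $\infty$ to $0^{t_{1/a}}$.

Suppose that $\alpha,\gamma,\delta$ are collinear and $\alpha,\beta,\gamma$ are not. Then $u(\alpha;\beta,\gamma)$ and $u(\alpha;\beta,\delta)$ have the same nontrivial square. So the triangles on $\alpha,\beta,\gamma$ and on $\alpha,\beta,\delta$ have the same vertex at $\alpha$, and hence also at $\beta$.

{\bf (3)} Suppose that $u\in U\setminus Z$. Put $\gamma=0^u$, and let $z,y,y^u$ be the triangle on $\infty,0,\gamma$. Take any $z'\in Z^\#$ and put $\delta=\gamma^{z'}$. By step (2), the triangle on $\infty,0,\delta$ is $z,y,y^{uz'}$. By step (2) with $\alpha=\gamma$, the triangle on $\gamma,0,\delta$ has vertices $y^u$ and $y$. Its third vertex is adjacent to $y$, so it is $y^{uz'}$.

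Therefore $y$ and $y^{z'}$ are adjacent, and $z,y,y^{z'}$ is the triangle on $\infty,0,0^{z'}$. Step (1) gives $z'=z$, contrary to $|Z|\geq4$.
\end{proof}

\begin{lemma}\label{l:Sz}
If $r^2=t$, then $U=U_*$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:r}, $U$ has exponent $4$ and $U_*$ is normal in $UH$. Let $u\in U\setminus Z$. Take an involution $y\in U^k$ and an involution $w$ interchanging $y$ and $y^u$. Then $1\neq uw\in C_G(y)=U^k$, so $(uw)^4=1$. By \eqref{e:244}, $\langle u,w\rangle=L\langle u\rangle$ with $L$ abelian and normal. Since $u$ and $uw$ fix different points, $L\neq1$ and $O_2(L)=1$.

Take $x\in L$ of prime order $p$. By Lemma \ref{l:inv}, $u$ normalizes the abelian group $A=C_G(x)$, and $u^2$ inverts it. After conjugation in $UH$ we may assume that $u^2=t$ and $x=x(a)$ for some $a$. Then $x$ lies in some $G(q)\simeq Sz(q)$, so $p\geq5$. The group $N=N_U(A)$ has exponent $4$ and only one involution, so $|N|\leq8$.

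Let $x'\in A$ have order $p$. The pair $(t,tx')$ has some type $b$, and we may enlarge $q$ so that $b\in\mathbb F_q$. The Sylow $p$-subgroups of $G(q)$ are cyclic, so $\langle x'\rangle=\langle x\rangle^g$ for some $g\in G$. This $g$ normalizes $A$, and $t^g\in tA=t^A$. Hence $g\in NA$.

Thus $N/\langle t\rangle$ is transitive on the subgroups of order $p$ in $A$. There are at most four of them. As $p+1>4$, there is only one, and $u$ normalizes $\langle x\rangle$. So $(k[a])^u=tx^u$ lies in $G(q)$. This element takes $\infty$ to $0^u$, and therefore $u\in U(q)$ by Lemma \ref{l:Gq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
By Lemmas \ref{l:zas}, \ref{l:L2} and \ref{l:Sz}, $G=\langle U_*,H,k\rangle$. So $G$ is the union of a chain of the groups $G(q)$, and we apply Lemma \ref{l:Gq} and (R6).
\end{proof}

We say that a group has {\it rank one} if it has a non-normal strongly isolated $2$-subgroup which is nilpotent and not quasicyclic.

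\begin{lemma}\label{l:rank1}
A group $X$ of rank one is locally finite and is one of the groups named in case {\rm (3)} of Theorem \ref{t:main}. The involutions of its Sylow $2$-subgroup $U$ are central in $U$.
\end{lemma}

\begin{proof}
If $U$ has a four-subgroup, use Theorem \ref{t:iso} and Lemma \ref{l:zas}. Otherwise $U$ has one involution. Since the infinite locally quaternion group is not nilpotent, $U$ is finite. So $X$ is locally finite by (R2). By (R4), $F=O(F)U$ for every finite subgroup $F\geq U$. Hence the odd elements of $X$ form a normal complement to $U$, and it is abelian by Lemma \ref{l:inv}.
\end{proof}

\section{Parabolic subgroups}

From now on $G$ is a CIT-group with nilpotent $2$-subgroups. These properties pass to $N_G(R)/R$ for every $2$-subgroup $R$. We call $P\leq G$ {\it parabolic} if $P=N_G(Q)$ for a $2$-subgroup $Q\neq1$ such that $P/Q$ has rank one. This section is devoted to

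\begin{prop}\label{s:amal}
If two distinct parabolic subgroups of $G$ have a common Sylow $2$-subgroup, then $G$ is one of the finite groups listed in {\rm (R5)}.
\end{prop}

Let $P=N_G(Q)$ be parabolic and $V=\Omega_1(Z(Q))$. By Lemma \ref{l:ti}, the Sylow $2$-subgroups of $P$ are conjugate, and distinct ones intersect in $Q=O_2(P)$. As $C_P(V)$ is a normal $2$-subgroup, $C_P(V)=Q$. In particular $C_G(Q)\leq Q$.

\begin{lemma}\label{l:par}
\begin{enumerate}
\item[{\rm (a)}] If $sQ$ and $s'Q$ are involutions in different Sylow $2$-subgroups of $P/Q$, then $V=C_V(s)\times C_V(s')$ and $C_V(s)=[V,s]$. Moreover, $s$ centralizes no nontrivial $P$-invariant section of $Q$.
\item[{\rm (b)}] A subgroup $Y\leq P$ which is not $2$-closed contains an involution inverting a nontrivial odd element of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $x=ss'$ is odd and nontrivial. By Lemma \ref{l:fpf}, $V=[V,x]=[V,s][V,s']$. Also $[V,s]\leq C_V(s)$, $[V,s']\leq C_V(s')$ and $C_V(s)\cap C_V(s')=1$. This proves the first assertion. For the second take $s'$ conjugate to $s$. Then $x$ centralizes every $P$-invariant section that $s$ centralizes, and Lemma \ref{l:fpf} applies.

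(b) The elements $s,s'$ can be chosen in $Y$, and then $x^s\in x^{-1}(Y\cap Q)$. By Lemma \ref{l:fpf}, some element of $s(Y\cap Q)$ inverts $x$. Its square is a $2$-element centralizing $x$, and so is trivial.
\end{proof}

Let $P_1\neq P_2$ be parabolic subgroups with a common Sylow $2$-subgroup $T$. Let $Q_i$ and $V_i$ have the meaning above, and let $R$ be the largest subgroup of $T$ normal in both $P_i$. We use the amalgam method of Goldschmidt and Stellmacher \cite[Chapter 10]{ks}, in a form that does not compare orders.

\begin{lemma}\label{l:amal}
If $R=1$, then $Q_i=V_i$, $V_1\cap V_2\neq1$, and $T=V_1V_2$ is finite. Each $P_i/Q_i$ is isomorphic to $S_3$ or to a simple group $L_2(2^m)$.
\end{lemma}

\begin{proof}
Consider the connected graph whose vertices are the conjugates of $P_1$ and $P_2$ under $\langle P_1,P_2\rangle$, and whose edges are the conjugates of $\{P_1,P_2\}$. For a vertex $\alpha$ we write $P_\alpha,Q_\alpha,V_\alpha$. Adjacent vertices share a Sylow $2$-subgroup, and each Sylow $2$-subgroup of $P_\alpha$ is shared with some neighbour.

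As $R=1$, the intersection of all $Q_\alpha$ is trivial. Call $(\alpha,\beta)$ {\it critical} if $V_\alpha\not\leq Q_\beta$ and the distance $d\geq1$ from $\alpha$ to $\beta$ is as small as possible. Fix such a pair, and put $A=V_\alpha$, $B=V_\beta$, $C=A\cap B$. By minimality, $A\leq P_\beta$ and $B\leq P_\alpha$. So $1\neq[A,B]\leq C$, and $(\beta,\alpha)$ is critical too. Let $T_\alpha$ be the Sylow $2$-subgroup of $P_\alpha$ containing $B$.

{\bf (1)} {\it We have $T_\alpha=Q_\alpha B$, and $C_A(s)=[A,s]=C$ for all $s\in T_\alpha\setminus Q_\alpha$. The group $P_\alpha/Q_\alpha$ is $S_3$ or $L_2(K)$, and any two Sylow $2$-subgroups generate $P_\alpha$.}

For $s\in B\setminus Q_\alpha$, Lemma \ref{l:par} gives $C_A(s)=[A,s]\leq C\leq C_A(s)$. In particular $A\cap Q_\beta=C$. Symmetrically, $B\cap Q_\alpha=C$, and $[B,a]=C$ for $a\in A\setminus C$. Thus $a^B=aC$ for such $a$.

Let $T'\neq T_\alpha$ be a Sylow $2$-subgroup of $P_\alpha$, and let $s'Q_\alpha$ be an involution of $T'/Q_\alpha$. Since $A=C\times C_A(s')$, each element of $A\setminus C$ is centralized by a $B$-conjugate of $s'$. Any Sylow $2$-subgroup $T''\neq T_\alpha$ of $P_\alpha$ equals $C_{P_\alpha}(a)$ for some $a\in A^\#$. Here $a\notin C$, since $B\not\leq T''$. So $T''$ is a $B$-conjugate of $T'$.

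Thus $B$ is transitive on the Sylow $2$-subgroups other than $T_\alpha$, while $T_\alpha/Q_\alpha$ is semiregular on them. Hence $T_\alpha=Q_\alpha B$, and $T_\alpha/Q_\alpha$ is elementary abelian. The rest follows from Lemma \ref{l:rank1} and this transitivity.

{\bf (2)} {\it $d=1$.}

Suppose $d\geq2$. Let $\gamma$ be a neighbour of $\alpha$ sharing $T'$ with it, and let $\beta'$ precede $\beta$ on a shortest path from $\alpha$. Note that $P_\alpha=\langle T',B\rangle$.

Assume first that $V_\gamma\leq Q_{\beta'}$. Since $A\leq Q_{\beta'}$, step (1) for $(\beta,\alpha)$ gives $Q_{\beta'}\leq Q_\beta A$. So $[V_\gamma,B]\leq A$. Then $V_\gamma A$ is normal in $P_\alpha$, and $B$ centralizes $V_\gamma A/A$. By Lemma \ref{l:par}, $V_\gamma\leq A$. Hence $Q_\alpha\leq C_{P_\gamma}(V_\gamma)=Q_\gamma$, and the inclusion is proper since $P_\alpha\neq P_\gamma$. For $s\in Q_\gamma\setminus Q_\alpha$, step (1) and conjugation give $V_\gamma\leq C_A(s)=C_A(T')$. But $T'$ does not centralize $V_\gamma$.

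So $(\gamma,\beta')$ is critical. As $V_{\beta'}\leq Q_\alpha\leq T'$, step (1) for this pair shows that $T'$ centralizes $V_\gamma\cap V_{\beta'}\neq1$. So does $B$, since $V_{\beta'}\leq Q_\beta$. Then $P_\alpha$ centralizes an involution, a contradiction.

{\bf (3)} We may now take $A=V_1$ and $B=V_2$. Then $[Q_1,V_2]\leq Q_1\cap V_2=C\leq V_1$, so $Q_1=V_1$ by Lemma \ref{l:par}. Likewise $Q_2=V_2$. By step (1), $T=V_1V_2$, $V_1/C\simeq C\simeq V_2/C$, and all involutions of $T$ lie in $V_1\cup V_2$. So an odd element normalizing $T$ normalizes both $V_i$, and lies in $P_1\cap P_2$.

Suppose that $T$ is infinite. Then $P_i/V_i\simeq L_2(K_i)$ with both fields infinite. Take a subfield of order $q=2^m\geq16$ in $K_1$, with primitive element $\zeta$. There is an odd element $h\in N_{P_1}(T)$ acting on $V_2/C\simeq T/V_1\simeq K_1$ as $\zeta$. For an $\mathbb F_2\langle h\rangle$-module $W$, let $\Sigma(W)$ be the set of eigenvalues of $h$ over the algebraic closure. Then $\Sigma(V_2/C)=\{\zeta^{2^j}\mid 0\le j<m\}$.

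For $i=1,2$, Lemmas \ref{l:fpf} and \ref{l:zas} give $g\in P_i$ which moves $T$ and inverts $h$ modulo $V_i$. Since $V_i=C\times C^g$, we obtain $\Sigma(V_i/C)=\Sigma(C)^{-1}$. The commutator map $V_1/C\times V_2/C\to C$ is nonzero, so
$$2^i+2^j+2^l\equiv0\pmod{q-1}$$
for some $0\leq i,j,l<m$. The sum is less than $2(q-1)$, so it equals $q-1$. This is impossible, as $q-1$ has $m\geq4$ binary digits equal to $1$.
\end{proof}

\begin{lemma}\label{l:core}
$R=1$.
\end{lemma}

\begin{proof}
Clearly $R\leq Q_1\cap Q_2$. Let bars denote images in $N_G(R)/R$. Suppose $R=Q_1$. Then $R<Q_2$ and $\bar P_2$ is parabolic. By Lemma \ref{l:par}(b), $\bar T$ contains an involution outside $\bar Q_2$, and this involution is not central in $\bar T$. This contradicts Lemma \ref{l:rank1} for $\bar P_1$. So $R<Q_1$, and likewise $R<Q_2$. Hence Lemma \ref{l:amal} applies to $\bar P_1,\bar P_2$.

Suppose $R\neq1$, and regard $W=\Omega_1(Z(R))$ as a module. Take an involution $c\in\bar Q_1\cap\bar Q_2$. If $x\in\bar P_i$ has order $3$, then so has every element of $x\bar Q_i$. These elements are fixed-point-free on $W$, so
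$$x+x^{-1}=1=xc+cx^{-1}\quad\text{in }\End(W).$$
For $w\in W_0=C_W(c)$ this gives $wxc=wx$. Thus $W_0\neq0$ is invariant under all elements of order $3$ in $\bar P_1\cup\bar P_2$. The group they generate contains $\bar Q_1\bar Q_2=\bar T$, and so it is $\langle\bar P_1,\bar P_2\rangle$.

The kernel $O$ of its action on $W_0$ is a normal $2$-subgroup containing $c$. Then $O\cap\bar T=O\cap\bar P_1=O\cap\bar P_2$ is nontrivial and normal in both $\bar P_i$, contrary to the choice of $R$.
\end{proof}

\begin{proof}[Proof of Statement \ref{s:amal}]
By Lemmas \ref{l:amal} and \ref{l:core}, $P_1$ and $P_2$ are finite. Let $S\geq T$ be a Sylow $2$-subgroup of $G$. The fibres of the map $x\mapsto([x,v])_{v\in Q_1}$ from $Z_{i+1}(S)$ to a finite power of $Z_i(S)$ lie in cosets of $C_S(Q_1)\leq Q_1$. By induction all $Z_i(S)$ are finite, so $S$ is finite. Since $S$ is the centralizer of any of its central involutions, $G$ is locally finite by (R2).

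Let $F$ be a finite subgroup containing $S,P_1,P_2$, and put $O=O_2(F)$. The subgroup $O\cap T=O\cap P_i$ is normal in both $P_i$, so it is trivial. Hence $C_O(Q_1)=1$ and $O=1$. As $V_1$ contains a four-group, $F$ is listed in (R5). Only finitely many groups in that list have a Sylow $2$-subgroup of order $|S|$. So $|F|$ is bounded, and $G$ itself is such a subgroup $F$.
\end{proof}

\section{Sylow intersections and proof of Theorem \ref{t:main}}

By Statement \ref{s:amal} we may assume that
\begin{equation}\tag{$*$}
\text{no two distinct parabolic subgroups share a Sylow $2$-subgroup.}
\end{equation}
If $T$ is a Sylow $2$-subgroup of a parabolic subgroup $P$, then $(*)$ gives $N_G(T)\leq N_G(P)=P$. Since $2$-subgroups are nilpotent, $T$ is a Sylow $2$-subgroup of $G$.

If $G$ has a parabolic subgroup, let $M$ be one, and put $Q=O_2(M)$. Otherwise let $M$ be the normalizer of a Sylow $2$-subgroup, and put $Q=1$. In both cases the Sylow $2$-subgroups of $M$ are conjugate and are Sylow in $G$. A $2$-subgroup of $M$ not contained in $Q$ lies in exactly one of them.

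\begin{lemma}\label{l:M}
Every $2$-subgroup of $G$ that meets $M$ nontrivially lies in $M$.
\end{lemma}

\begin{proof}
Call $R\neq1$ {\it bad} if $R=D\cap M$ for a $2$-subgroup $D\not\leq M$. In that case $N_D(R)\not\leq M$. Call a nontrivial $2$-subgroup of $M$ {\it rigid} if it lies in no bad subgroup. Every $2$-subgroup containing a rigid one lies in $M$.

Suppose that bad subgroups exist. There need not be a maximal one, so we choose $R$ by means of central series. Let $i$ be the largest integer, not exceeding the class of $Q$, such that $Z_i(Q)$ lies in a bad subgroup.

{\bf Case 1.} Some bad $R\geq Z_i(Q)$ is not contained in $Q$. Let $S$ be the Sylow $2$-subgroup of $M$ containing $R$; then $R\neq S$. Choose such an $R$, and $j$ with $Z_j(S)\leq R$, so that $j$ is as large as possible. Then $Y=RZ_{j+1}(S)$ is rigid. The group $N_M(R)$ has the normal Sylow $2$-subgroup $N_S(R)$, and $Y/R$ is a nontrivial central subgroup of $N_S(R)/R$.

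{\bf Case 2.} All bad subgroups containing $Z_i(Q)$ lie in $Q$. Let $R$ be one of them. As $N_G(Q)=M$, we have $R\neq Q$. Then $Y=RZ_{i+1}(Q)$ is rigid, and $Y/R$ is a nontrivial central subgroup of $N_Q(R)/R$. Every $2$-subgroup of $M$ that contains $R$ and is not contained in $Q$ is also rigid.

In both cases put $X=N_G(R)/R$ and $X_0=N_M(R)/R$. Then $1\ne Y/R\leq O_2(X_0)$, and $N_D(R)/R$ contains an involution outside $X_0$. Let $uR$ be an involution of $X_0$. The preimage of $C_X(uR)$ is a $2$-group containing a rigid subgroup, namely $Y$ or $\langle R,u\rangle$. So $C_X(uR)\leq X_0$.

The group $N_M(R)$ is $2$-closed: in Case 2 this follows from Lemmas \ref{l:emb} and \ref{l:par}(b). Let $T$ be its Sylow $2$-subgroup. Then $T/R$ is strongly isolated in $X$. It is not normal, since otherwise $TN_D(R)$ would be a $2$-group containing $Y$.

Suppose that $T/R$ is quasicyclic. As $T$ is nilpotent, it induces a group of finite exponent on $V=\Omega_1(Z(R))$. So $T/R$ centralizes $V$. By Lemma \ref{l:ti}, so do all involutions of $X$, and hence so does a nontrivial odd element. This is impossible.

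Thus $X$ has rank one, and $N_G(R)$ is parabolic with Sylow $2$-subgroup $T$. In particular $M$ is parabolic. The subgroup $T\leq M$ is Sylow in $G$, so it is shared by $M$ and $N_G(R)\neq M$. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $G$ has an involution. Suppose first that there are no parabolic subgroups, so that $M=N_G(S)$ for a Sylow $2$-subgroup $S$. By Lemma \ref{l:M}, $S$ is strongly isolated. If $S$ is normal, we have case (1). Otherwise Lemmas \ref{l:ti} and \ref{l:rank1} give case (2) or case (3).

Now let $M$ be parabolic. By Lemma \ref{l:M} it contains the centralizers of its involutions, and by Lemma \ref{l:par}(b) one of these involutions inverts a nontrivial odd element of $M$. By Lemma \ref{l:emb}, all involutions of $G$ lie in $M$. By Lemma \ref{l:M}, so do all $2$-subgroups. Therefore $Q$ is the intersection of the Sylow $2$-subgroups of $G$, and $G=N_G(Q)=M$. Case (3) holds by Lemma \ref{l:rank1}, and $G$ is locally finite by (R1).
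\end{proof}

\begin{proof}[Proof of the Corollary]
The group $L$ is recognizable among finite groups \cite{survey}. If $G$ is locally finite, then every finite subgroup containing elements of all orders from $\omega(L)$ is isomorphic to $L$, and so $G\simeq L$. Since $G$ has finite exponent, Theorem \ref{t:main} leaves only the case of a normal Sylow $2$-subgroup $S$.

Suppose that in this case $L$ is not a Suzuki group. By (R5), $3\in\omega(L)$, and $3p\notin\omega(L)$ for some prime $p>3$ in $\omega(L)$. The nontrivial elements of $G/S$ are fixed-point-free on $\Omega_1(Z(S))$, and we use an argument going back to Zhurtov \cite{zh}.

Elements $x,y\in G/S$ of order $3$ satisfy $x^2=x+1$ and $y^2=y+1$ as endomorphisms of this module. So the $\mathbb F_2$-algebra they generate is spanned by alternating words in $x,y$. It is finite, because $xy$ has finite order. Hence $\langle x,y\rangle$ is a finite Frobenius complement of odd order, and it has only one subgroup of order $3$. Thus $G/S$ has a unique subgroup of order $3$, which is central since $G/S$ has no involutions. Then $3p\in\omega(G)$, a contradiction.
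\end{proof}

\end{document}
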